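\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\nn}{{\bf n}}
\title{\bf Planck-Scale Unification\\ in General Models of Extended Technicolor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lykken and Willenbrock showed that the Pati-Salam and weak couplings of the
simplest extended-technicolor model do not meet near the Planck scale, although
they can satisfy the relations of heterotic string theory. We treat every
extended-technicolor group which commutes with SU(2)$_L$ and obeys the
Eichten-Lane condition for the absence of axions, with any chain of symmetry
breaking. If the charged fermions are three generations and the technifermions
of a simple technicolor group, there are only three types of model. In none of
them can the one-loop strong and weak couplings meet above
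$2.2\times10^{12}$ GeV. Moreover, none descends from an asymptotically free
simple gauge group near the Planck scale, whatever the embedding and the
fermion representation. In the heterotic string, the Pati-Salam model with one
technigeneration is the only possibility.
\end{abstract}

If the electroweak symmetry is broken by a new strong force \cite{TC}, the
smallness of the weak scale relative to the Planck scale is explained by the
slow evolution of a gauge coupling. One would then like to know whether the
gauge forces of such a theory can have a common origin near the Planck scale.
The question must be asked of a theory which also gives mass to the quarks and
leptons, such as extended technicolor (ETC) \cite{DS,EL}. Eichten and Lane
\cite{EL} found that an ETC model has weak-scale axions unless all of its
SU(2)$_L$ doublets belong to a single irreducible representation (irrep).
Quarks and leptons must therefore be unified far below the Planck scale.

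Lykken and Willenbrock \cite{LW} worked out the consequences for the simplest
such model \cite{DRS}, with gauge group
$G\times\SU(4)_{PS}\times\SU(2)_L\times{\rm U(1)}_{T_{3R}}$. They estimated
that the Pati-Salam group \cite{PS} must survive down to $10^7$ GeV if the
axion is to be heavy enough. Its coupling is then too small at the Planck scale
to equal the weak coupling. They observed that the two may nevertheless be
related in string theory, by means of unequal Kac-Moody levels. They left open
whether some other ETC group can be grand-unified, or can be unified in string
theory at equal levels.

Later work has proceeded model by model. Christensen and Shrock \cite{CS} found
that the left-right-symmetric version of the Pati-Salam model also fails to
unify. They, and Chen and Shrock \cite{ChS}, studied SU($n$) theories with
$n\le12$, antisymmetric-tensor fermions, and the usual SU(5) embedding, and
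found no satisfactory model. Very recently, Agrawal, Nee, and Reig \cite{ANR}
discovered grand-unified theories, with no exotic chiral fermions, in which
color has a larger embedding index than SU(2)$_L$. This is just the inequality
which the Pati-Salam model needs, so the evolution of the couplings no longer
suffices to rule out its grand unification. In this letter we allow the ETC
group, its breaking chain, and its embedding in a unified group to be
arbitrary.

We make three assumptions throughout.

(i) Between a scale $M_S\le10^7$ GeV and the unification scale $M_U$, the gauge
group is $G_S\times\SU(2)_L$, and the weak doublets form an irrep $(V,2)$. The
sideways group $G_S$ is any connected compact group containing
$G_{TC}\times\SU(3)_c\times{\rm U(1)}_Y$, each of whose generators acts on some
fermion. It may be broken in any number of steps, as long as $V$ remains
irreducible above $M_S$.\footnote{That SU(2)$_L$ is a separate factor follows
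from the conditions of Ref.~\cite{EL} whenever its embedding index, or level, is
one. An index-one SU(2) in a larger simple group has doublet gauge bosons, and
these cannot act on an irrep made only of doublets or only of singlets.}

(ii) The only other matter with standard-model charges consists of the
right-handed partners needed for Dirac masses. There are two for each doublet,
with the same color and technicolor and with hypercharge shifted by
$\pm\frac12$. Neutral fermions are unrestricted. The new charged fermions have
thresholds between 300 GeV and $M_S$.

(iii) The strong and weak couplings evolve according to the one-loop equations,
without a Landau pole, up to $M_U$, which lies between $10^{17}$ and
$2.4\times10^{18}$ GeV. There each simple factor obeys
\begin{equation}
\frac{1}{\alpha_i(M_U)}=\frac{k_i}{\alpha_U}\;,\qquad \alpha_U<0.8\;.
\label{LEVEL}
\end{equation}
The positive integer $k_i$ is the embedding index in a grand-unified theory, and
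the Kac-Moody level in a string theory \cite{GI}.

We begin with an inequality which needs no information about technicolor. Let
$T$ denote the Dynkin index, equal to $\frac12$ for the fundamental of
SU($n$), and let $C_2$ denote the index of the adjoint. Put $d=\dim V$ and
$q=2T_c(V)$, where $T_c$ is the color index. If color is embedded with index
$j_a$ in the simple factor $G_a$ of the unbroken group, define
\[
\frac1{\alpha_3}=\sum_a\frac{j_a}{\alpha_a}\;,\qquad K=\sum_a j_aC_2(G_a)\;.
\]
This $\alpha_3$ is continuous at every breaking scale. Above the fermion
thresholds the beta-function coefficients are $b_3=(4q-11K)/3$ and
$b_2=(d-22)/3$. Hence $\Delta=1/\alpha_3-1/\alpha_2$ satisfies
\begin{equation}
6\pi\,\frac{d\Delta}{d\ln\mu}=B\;,\qquad B=11(K-2)+d-4q\;.
\label{RG}
\end{equation}
We use $1/\alpha_3(M_Z)=8.475$ and $1/\alpha_2(M_Z)=29.59$ \cite{PDG}, so that
$6\pi\Delta(M_Z)=-398$. As in Ref.~\cite{LW}, we neglect pseudo-Goldstone bosons
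and the top-quark threshold. If all the new doublets are lighter than $M$, then
for $\mu>M$
\begin{equation}
0<\frac1{\alpha_2(\mu)}\le29.59+\frac{10}{6\pi}\ln\frac{M}{M_Z}
-\frac{d-22}{6\pi}\ln\frac{\mu}{M}\;.
\label{WEAK}
\end{equation}
With $M=10^7$ GeV this gives $d\le51$. Since $d\ge12$, it also gives
$1/\alpha_2(M_U)<50$.

Suppose for the moment that $V$ contains only color singlets, triplets, and
antitriplets. There are at least three singlets, so $d\ge3q+3$ and $q\le16$.
Above $M_S$ we cannot have $K=3$, for color would then be a factor of $G_S$, and
an irrep could not hold both quarks and leptons. If $K=4$ or 5, color lies with
index one in a single factor, which is SU(4), $G_2$, SU(5), or SO(7). The irreps
with the allowed color content are, up to conjugation, the 4 and 6 of SU(4),
the 7 of $G_2$, the 5 and 10 of SU(5), and the 7 and 8 of SO(7) \cite{GRS}. The
6 contains no lepton. No generator of $G_2$ commutes with color, so its 7 would
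give as many mirror quarks as quarks. Thus $K=4$ implies $d=4q$, and $K=5$
implies $d\ge10q/3$. Above $M_S$ we therefore have
\[
\begin{array}{lll}
K=4: & q\le12\,, & B=22\,;\\
K=5: & q\le15\,, & B\ge33-2q/3\ge23\,;\\
K\ge6: & q\le16\,, & B\ge47-q\ge31\,.
\end{array}
\]
Below $M_S$, a new doublet never lowers $B$, while the two partners of a colored
doublet together lower it by 2. So $B\ge17-2q$ there, and $B\ge11$ below
300 GeV. The least favorable case is $M_S=10^7$ GeV and $M_U=10^{17}$ GeV, for
which
\begin{equation}
6\pi\Delta(M_U)\ge-398+13.1+10.41\,(17-2q)+23.03\,B_{\min}\;.
\label{CRUDE}
\end{equation}
The right side exceeds 48 for $q\le12$, exceeds 9 for $13\le q\le15$, and
exceeds 170 for $q=16$. Thus, {\it if there are no exotic color representations,
unification near the Planck scale requires $k_3>k_2$, for every sideways group
and every technicolor group.} This excludes every grand-unified theory with the
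usual embedding and such fermions. In a string theory with $k_3=1$ the
restriction on color representations holds automatically \cite{DIENES}, so
{\it color cannot be realized at level one.}

To deal with $k_3>k_2$ we must know which models exist. We now allow any color
representations, and in exchange assume the following from here on.

(iv) The technicolor-singlet part of $V$ is just the three known generations.
The rest of $V$ consists of technifermions, with a threshold
$\Lambda_{TC}\le10$ TeV. The group $G_{TC}$ is simple, and
\begin{equation}
T_{TC}(V)<\tfrac54\,h\;,\qquad h=C_2(G_{TC})\;.
\label{AF}
\end{equation}

For SU($m$) technicolor with $N_f$ fundamental flavors, Eq.~(\ref{AF}) reads
$N_f<5m$. This is a mild demand: asymptotic freedom is lost at $N_f=5.5m$, and
chiral symmetry breaking is estimated to cease near $N_f=4m$ \cite{ATW}.
Equation~(\ref{WEAK}) with $M=10$ TeV now gives $d\le42$. The classification
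uses only $d<72$, which holds if there is no Landau pole below $10^{10}$ GeV.

Write $X^0$ for the technicolor-singlet part of a representation $X$, so that
$V^0$ is three copies of ${\bf3}+{\bf1}$. We need two elementary bounds. If
$\rho$ is a nontrivial irrep of $G_{TC}$ of dimension $m$, then
$\rho\otimes\bar\rho$ has index $2mT(\rho)$ and contains the adjoint. If
$G_{TC}$ is embedded with index $j$ in a simple group $\Gamma$, the adjoint of
$\Gamma$ contains that of $G_{TC}$. Hence
\begin{equation}
T(\rho)\ge\frac{h}{2m}\;,\qquad h\le j\,C_2(\Gamma)\;.
\label{INDEX}
\end{equation}

The irrep $V$ is a tensor product of irreps of the simple factors of $G_S$, and
we first show that technicolor acts on only one of them. Otherwise
$V=V_1\otimes V_2$, where $V_i$ contains $s_i$ technicolor singlets and a
nontrivial irrep of dimension $m_i$. Any singlet outside $V_1^0\otimes V_2^0$
comes from a product $\rho\otimes\bar\rho$, which costs at least $h$ in
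Eq.~(\ref{AF}). There is at most one of these, so $s_1s_2\ge11$. Then
\[
\frac54>\frac{T_{TC}(V)}{h}\ge\frac{s_2+m_2}{2m_1}+\frac{s_1+m_1}{2m_2}
\ge1+\sqrt{\frac{11}{m_1m_2}}\;.
\]
This gives $m_1m_2>176$, and so $d>176$, which is excluded.

It follows that $V^0$ is the product of the singlet parts of the tensor
factors. If two of these were colored, $V^0$ would contain the color irrep whose
highest weight is the sum of two nonzero highest weights, and this is neither
${\bf1}$ nor ${\bf3}$. So $V=W\otimes N$, where $W$ is an irrep of one simple
factor $\Gamma$, $N^0$ is colorless, and
\begin{equation}
W^0=r\times({\bf3}+{\bf1})\;,\qquad\dim N^0=3/r\;,\qquad r=1\mbox{ or }3\;.
\label{SINGLET}
\end{equation}
In particular, $W$ is complex.

We next show that $W$ is the fundamental of a unitary group. If technicolor
does not act on $W$, its dimension is 4 or 12, and the only complex irreps of
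these dimensions are fundamentals. If technicolor acts on $W$, with index $j$ in
$\Gamma$, then
\begin{equation}
\frac3r\,j\,T(W)<\frac54\,h\;,
\label{WBOUND}
\end{equation}
and so $T(W)<\frac54C_2(\Gamma)$. The complex irreps with this property can be
read from the complete tables of asymptotically free irreps in Ref.~\cite{GN}.
Up to conjugation they are the fundamental $F$ of SU($p$); the tensors $S^2F$
and $\Lambda^2F$; $\Lambda^3F$ for $p=7,8,9$; the 16 of SO(10); the 64 of
SO(14); and the 27 of $E_6$. We eliminate all but the first.

For $S^2F$ and $\Lambda^2F$ one has $T_{TC}(W)\ge(p-2)T_{TC}(F)$. If some
component of $F$ carries color as well as an $m$-dimensional technicolor irrep,
this is at least $(3m-2)\,3h/2m\ge3h$, which is too large. So color acts only on
$F^0$, and $p\ge m+3$. Then $T_{TC}(W)>h/2$, which forces $r=3$. The colored
part of $W^0$ is that of $S^2F^0$ or $\Lambda^2F^0$. The former always contains
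an exotic color irrep. The latter avoids one only if $F^0=\bar{\bf3}$, and this
gives $r=1$, a contradiction.

For $\Lambda^3F$ and the 64 we use the fact that technicolor lies in the
centralizer of color. In SU($p$) this gives $h\le j(p-3)$, and in SO(14) it
gives $h\le6j$. Equation~(\ref{WBOUND}) then requires
$T(W)<5,\ \frac{25}4,\ \frac{15}2,\ \frac{15}2$ in the four cases. The actual
indices are $5,\ \frac{15}2,\ \frac{21}2,\ 8$.

In SO(10), the only SU(3) with a non-Abelian centralizer is the one commuting
with SO(4). The 16 decomposes as
$({\bf3}+{\bf1})\otimes(2,1)+(\bar{\bf3}+{\bf1})\otimes(1,2)$, so $r$ would be
even.

For the 27 of $E_6$, $T(W)=3$ and $G_{TC}$ has rank at most 4. If $r=1$,
Eq.~(\ref{WBOUND}) gives $h\ge8$. Then $G_{TC}=F_4$, which is maximal in $E_6$
and leaves no room for color. If $r=3$, the 15 technicolored states must cancel
the color anomaly of $W^0$, since $E_6$ has no cubic invariant. Each color irrep
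among them occurs at least twice. A pair of sextets has anomaly $\pm14$ and
leaves no room for other colored states. So there are $x$ triplets and $x+3$
antitriplets, with $x\ne1$ and $2x+3\le5$; that is, $x=0$. The antitriplets
form a three-dimensional technicolor irrep, and Eq.~(\ref{WBOUND}) leaves only
$G_{TC}=\SU(3)$ with $j=1$. The remaining six states would need index
$\frac32$, but two triplets have index 1 and a sextet has index $\frac52$.

Thus $W=F$. If technicolor acts on $F$, then $N=N^0$ has dimension 3 or 1.
Suppose instead that it acts on $N$. If $V$ contained twelve copies of a
technicolor irrep, Eqs.~(\ref{AF}) and (\ref{INDEX}) would give $m\ge5$ and
$d\ge72$. This rules out $\dim F=12$, a colored $N$, and a second tensor factor
in $N$. We conclude that {\it at every scale above $M_S$, the model is of one of
the three types in Table~1.}\footnote{Groups of each type have appeared before.
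Type~I is the model of Refs.~\cite{DRS,LW}. An SU(8) which contains color,
lepton number, and the new strong force, as in type~II, is used in
Ref.~\cite{CVZ}. Type~III extends the color-flavor group SU(12), which occurs in
the classification of Ref.~\cite{AGT} for theories without technifermions. What
is new here is that the list is complete.}

\begin{center}
Table 1\\[6pt]
\begin{tabular}{clccc}
Type & Simple factors acting on $V$ & $V=(F,N)$ & $r$ & $G_{TC}$ acts on\\[3pt]
I & $\SU(4)_{PS}\times G$ & $(4,N)$ & 1 & $N$\\
II & $\SU(p)\times[\SU(3)\mbox{ or }\SO(3)]$, $p\ge6$ & $(p,3)$ & 1 & $F$\\
III & $\SU(p)$, $p\ge14$ & $(p,1)$ & 3 & $F$
\end{tabular}
\end{center}

We set $\nu=\dim N$, and $p=4$ in type~I. In that type $N=N^0+R$, with
$T_{TC}(R)<5h/16$, and $d\le42$ gives $5\le\nu\le10$. Every nontrivial irrep of
a simple group has dimension at least $C_2$. A reducible $R$ would therefore
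need $h\ge4$ and $\dim R\ge8$, so $R$ is irreducible. Furthermore, $G$ has no
nontrivial irrep of dimension less than five. Otherwise it would be SU(2),
SU(3), SU(4), or Sp(4), and its proper subgroup $G_{TC}$ would have $h\le3$.
Then $T_{TC}(N)=\frac12$, and $N$ would be the fundamental of $G$, which is too
small.

The weak singlets are fixed by the SU($p$) anomaly. Their color index equals
that of the doublets, so under SU($p$) they have $2T\le2\nu$, and they must
cancel an anomaly $2\nu$. Only antisymmetric tensors can occur: in type~I
because there is no exotic color, and in the other types because $2T\le6$. An
antisymmetric tensor has anomaly at most $2T$ in magnitude, with equality only
for $F$ and $\bar F$. So there are exactly $2\nu$ copies of $\bar F$. These
exhaust the color index, and color therefore lies entirely in SU($p$).

Let $T_{3R}$ be the hypercharge minus its component in SU($p$). It is traceless
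on $N$, by cancellation of the $\SU(2)_L^2\,{\rm U(1)}_Y$ anomaly. In types II
and III it is a constant on $N$. In type~I it vanishes on $N^0$, by the known
hypercharges, and is a constant on $R$. Hence it vanishes on $V$. Under
$\SU(p)\times\SU(2)_L\times{\rm U(1)}_{T_{3R}}$, the fermions which are not
singlets are thus
\begin{equation}
\nu\times\left[(F,2,0)+(\bar F,1,-\tfrac12)+(\bar F,1,+\tfrac12)\right]\;.
\label{REP}
\end{equation}

We can now sharpen Eq.~(\ref{CRUDE}). Let $\sigma=d-4q=\nu(p-4j_c)$, where
$j_c$ is the index of color in SU($p$). If $\sigma\ge0$, then $B\ge11$ below
$M_S$ and $B\ge22$ above it. If $\sigma<0$, the model is of type II or III with
$j_c\ge2$. This requires $p\ge10$, since in type~II there must then be colored
technifermions. Above $M_S$ we have $11(K-4)\ge88j_c$ and $|\sigma|<12j_c$, so
$B>22+6|\sigma|$. By $10^{10}$ GeV this excess has outweighed the deficit below
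$M_S$, which is at most $|\sigma|\ln(M_S/\Lambda_{TC})<11|\sigma|$. In all
cases, for $\mu\ge10^{10}$ GeV,
\begin{equation}
\Delta(\mu)\ge\frac{11}{6\pi}\ln\frac{\mu^2}{M_SM_*}\;,\qquad
M_*=M_Z\,e^{398/11}=4.7\times10^{17}\mbox{ GeV}\;.
\label{SHARP}
\end{equation}
Thus {\it the strong and weak couplings cannot meet above
$2.2\times10^{12}$ GeV.} At the unification scale $\Delta>12$, so again
$k_3>k_2$. The model of Ref.~\cite{LW} saturates Eq.~(\ref{SHARP}), so no other
sideways group or breaking chain does better.

We turn to grand unification with an arbitrary embedding. Let the unified group
be simple, and let its fermions form any anomaly-free representation
${\cal R}$, which may be reducible. The fermions which become massive at $M_U$
form a self-conjugate representation of the unbroken group, so the chiral part
of ${\cal R}$ must reproduce Eq.~(\ref{REP}). Embeddings which give three chiral
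generations were surveyed in Ref.~\cite{FON}. We follow Ref.~\cite{ANR} in using
representation-independent constraints and in treating two-index tensors
separately. The results of that paper are stated for three chiral generations,
whereas type~I has at least five, so we need an argument of our own.

Take generators $A$ of SU($p$) and $L$ of SU(2)$_L$, and in type~I also a
generator $Z$ of $G$. Let $X$ be their sum. Self-conjugate representations drop
out of $\tr_{\cal R}X^5$. By Eq.~(\ref{REP}) this trace has no term of fifth
order in $A$, and its term of third order in $A$ is
\begin{equation}
10\,\tr_FA^3\left[\nu\,\tr_2L^2+2\,\tr_NZ^2-\tr_PZ^2\right]\;,
\label{QUINTIC}
\end{equation}
where $P$ is the representation of $G$ on the $2\nu$ copies of $\bar F$. This is
not zero. The only simple groups with an invariant of fifth degree are SU($n$),
SO(10), and $E_6$. The last two are too small, since the unbroken group has rank
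at least 7. Hence {\it the unified group can only be SU($n$).} In particular,
SO(18), the one simple group left in the enumeration of Ref.~\cite{LW}, is
excluded. For SU($n$), with fundamental $\nn$, there are constants $\xi$ and
$\eta$ such that
\begin{equation}
\tr_{\cal R}X^5=\xi\,\tr_\nn X^5+\eta\,\tr_\nn X^2\,\tr_\nn X^3\;.
\label{FIVE}
\end{equation}

Suppose that $n\le17$, and that the model just below $M_U$ is of type II or III.
If $\xi=0$, the $A^3L^2$ term in Eq.~(\ref{FIVE}) is accompanied by a term of
fifth order in $A$. So $\xi\ne0$, and the independent invariant $\tr_FA^5$ must
be absent from $\tr_\nn A^5$. There is room in $\nn$ for at most two copies of
$F$ or $\bar F$, or for one 15 of SU(6), in which this invariant has coefficient
$-10$. The only possibility is $F+\bar F$, both weak singlets. But then there
is no $A^3L^2$ term.

Suppose that $n\le17$ and the model is of type~I, so that $k_4=k_3>k_2$. No
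component of $\nn$ transforms under both SU(4) and $G$, since it would have
dimension at least 20. The part $\nn_c$ which transforms under SU(4) therefore
has dimension at most 12. If SU(2)$_L$ acts on $\nn_c$, then $\nn_c$ contains
$(4,2)$, $(4,3)$, or $(6,2)$, up to conjugation, and $k_4\le4\le k_2$. So
$\nn_c$ is a weak singlet, and only the second term of Eq.~(\ref{FIVE})
contributes to Eq.~(\ref{QUINTIC}). Comparing coefficients,
\[
\frac{k_2}{k_G}=\frac{\nu}{4T_G(N)-2T_G(P)}\ge\frac{\nu}{4T_{TC}(R)}>1\;,
\]
because $4T_{TC}(R)<\frac54\dim R<\dim R+3$. Thus $k_2\ge2$ and $k_4\ge3$, which
requires $\dim\nn_c\ge10$. At most seven states remain for $G$ and SU(2)$_L$.
These contain only one doublet, so $k_2=1$, a contradiction. Hence {\it no
representation of SU($n$) with $n\le17$ is acceptable.}

Now let $n$ be arbitrary, and let the chiral part of ${\cal R}$ be
$a\Lambda^2\nn+bS^2\nn+c\,\nn$, where a negative coefficient denotes the
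conjugate. Put $s=a+b$ and $t=b-a$. Anomaly cancellation gives $c=-sn-4t$.
Consider the rank-five subgroup
$\SU(4)\times\SU(2)_L\times{\rm U(1)}_{T_{3R}}$, where SU(4) acts on four
components of $F$. Under this subgroup, Eq.~(\ref{REP}) consists of $\nu$ copies
of the 16 of SO(10), together with self-conjugate pieces. Characters are Laurent
polynomials on its maximal torus. Let $\chi$ be the character of $\nn$, and
define $f=\chi-\bar\chi$ and $g=\chi+\bar\chi$. For the 16 these combinations
are
\[
f_{16}=\prod_{i=1}^5 2\sinh\frac{x_i}2\;,\qquad
g_{16}=\prod_{i=1}^5 2\cosh\frac{x_i}2\;,
\]
where $\pm x_i$ are the weights of the vector of SO(10). Each $x_i$ is a
primitive vector of the weight lattice. Write $\psi f(x)=f(2x)$, so that
$\psi f_{16}=f_{16}g_{16}$. The two-index tensors have characters
$(\chi^2\mp\psi\chi)/2$, and the condition on the chiral fermions becomes
\begin{equation}
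f\,[\,s(g-2n)-8t\,]+t\,\psi f=2\nu f_{16}\;.
\label{CHAR}
\end{equation}

We claim that $f$ vanishes on each four-dimensional subtorus $e^{x_i}=1$.
Restrict all characters to one of these, and suppose that $f\ne0$ there. The
right side of Eq.~(\ref{CHAR}) is zero. The weights of $g$ span all four
dimensions, and $s$ and $t$ are not both zero, so $t\ne0$ and
\begin{equation}
Q\equiv\frac{\psi f}{f}=8-\frac st\,(g-2n)
\label{QUOT}
\end{equation}
is a Laurent polynomial. By iteration, $f(x)$ divides $f(\ell x)$ whenever
$\ell$ is a power of 2. Now $f(\ell x)$ is invariant under translation by every
torus element whose $\ell$th power is the identity. It is therefore divisible by
all such translates of any irreducible factor of $f$. If the weights of that
factor did not lie on a line, the number of inequivalent translates would grow
at least as $\ell^2$, whereas the degree of $f(\ell x)$ grows as $\ell$. So, up
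to monomials,
\[
f=\prod_\beta f_\beta(e^\beta)\;,\qquad Q=\prod_\beta Q_\beta(e^\beta)\;,\qquad
Q_\beta(y)=\frac{f_\beta(y^2)}{f_\beta(y)}\;.
\]
Here the $\beta$ are pairwise nonparallel primitive weights, and the $f_\beta$
are nonconstant polynomials with $f_\beta(0)\ne0$. By unique factorization each
$Q_\beta$ is a nonconstant polynomial. Its first and last coefficients are 1.

Since $Q$ is not constant, $s\ne0$. The weights of $Q$ then span four
dimensions, so there are at least four $\beta$'s. The extreme weights of $Q$
have coefficient 1, and $g$ has no negative coefficient, so $-s/t>0$. Every
nonzero weight of $Q$ therefore has a nonnegative coefficient. The coefficients
of $Q_\beta$ appear along an edge of the weight polytope of $Q$, and that edge
misses the origin, which is the center of the polytope. Hence $Q_\beta(1)\ge2$,
and $Q\ge16$ at the identity. Equation~(\ref{QUOT}) gives $Q=8$ there, which
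proves the claim.\footnote{This is the step which uses quark-lepton unification.
For the standard gauge group the subtori are three-dimensional, and three
factors $Q_\beta$ are compatible with $Q=8$.}

It follows that $f=uf_{16}$, where $u$ is a Weyl-invariant Laurent polynomial,
even under $x\to-x$. Equation~(\ref{CHAR}) reduces to
\begin{equation}
u\,[\,s(g-2n)-8t\,]+t\,g_{16}\,\psi u=2\nu\;.
\label{REDUCED}
\end{equation}
On each complex hypersurface $e^{x_i}=-1$ we have $g_{16}=0$, so $u$ has no
zeros there. It is then a monomial there and, being even, a constant. The five
hypersurfaces intersect, so $u=u_0+u_1g_{16}$ with $u_0$ constant, and
$f=u_0f_{16}+u_1\psi f_{16}$.

If $u_1\ne0$, order the weights so that the highest weight of $f_{16}$ is that
of $(4,2)$. The highest weight of $f$ is twice this plus a dominant weight. So
$\nn$ or its conjugate contains an irrep whose Dynkin labels are at least those
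of $(10,3)$, and $k_2\ge40$. Since $1/\alpha_2(M_U)<50$, this violates the bound
on $\alpha_U$ in Eq.~(\ref{LEVEL}).

If $u_1=0$, Eq.~(\ref{REDUCED}) says that $g$ is a multiple of $g_{16}$ plus a
constant. Then $\nn$ consists of 16's, $\overline{16}$'s, and singlets. In type~I
this gives $k_4=k_2$, contrary to Eq.~(\ref{SHARP}). In types II and III, the
noncentral element ${\rm diag}(-1,-1,-1,-1,1,\ldots,1)$ of SU($p$) would act as
$-1$ on all the weak doublets in $\nn$, which is impossible. Hence {\it no
SU($n$) theory whose chiral fermions have at most two indices is acceptable,
whether or not it is asymptotically free.} This class includes the SU($8m+4$)
theories of Ref.~\cite{ANR}.

The two results on SU($n$) cover every asymptotically free theory, for which
$2T({\cal R})<11n$. When $n\ge18$, the only other complex irrep within this
bound is $\Lambda^3\nn$, or its conjugate \cite{GN}, and it can occur at most
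once. Its anomaly is $(n-3)(n-6)/2$, and the symmetric tensor cancels this at
the least cost in index. So we would have
\[
2T({\cal R})\ge\frac{(n-2)(n-3)}2+\frac{n+2}{n+4}\,\frac{(n-3)(n-6)}2\;,
\]
which exceeds $11n$ for all $n\ge18$. Thus {\it no model satisfying (i)--(iv)
can be grand-unified in an asymptotically free simple group, for any embedding
and any fermion representation.}

We finally consider the perturbative heterotic string, where Eq.~(\ref{LEVEL})
holds with no unified group. A simple factor $\Gamma$ at level $k$ has central
charge
\begin{equation}
c(\Gamma)=\frac{k\dim\Gamma}{k+C_2(\Gamma)}\ge{\rm rank}\,\Gamma\;,
\label{CENTRAL}
\end{equation}
and the total may not exceed 22 \cite{DIENES}. Suppose the model is of type II
or III at $M_S$. By Table~1, SU($p$) can be enlarged at a higher scale only from
type~II to the type~III group SU($3p$). If it is not enlarged,
Eq.~(\ref{REP}) gives
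\begin{equation}
\frac1{\alpha_p(M_U)}>\frac{11p-4\nu}{6\pi}\ln\frac{M_U}{M_S}
>1.22\,(11p-4\nu)\;.
\label{SUP}
\end{equation}
In type~III this is at least 183, while $1/\alpha_2(M_U)<50$. So $k_p\ge2$, and
the central charge of SU($p$) exceeds 24. In type~II with $p\ge8$, the group
SU($3p$) has too large a rank, so Eq.~(\ref{SUP}) applies and gives at least 92.
Since $d\ge24$, Eq.~(\ref{WEAK}) gives $1/\alpha_2(M_U)<29$. So $k_p\ge4$, and
SU($p$) has central charge at least 21. The weak and family groups bring the
total above 22.

In type~II with $p=6$ or 7, the obstacle is that technicolor does not become
strong. Here $G_{TC}$ is SU(2) or SU(3), and by Eq.~(\ref{AF}) it has index one
in SU($p$), as does color. Each has six Dirac flavors. Their couplings are equal
as long as they share a simple factor. After they separate, technicolor lies in
a subgroup of SU(4), so its beta-function coefficient is below $b_3$ by at most
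$11/3$. Additional neutral fermions, or mixing with another gauge factor, only
weaken its coupling. Therefore
\[
\frac1{\alpha_{TC}(\Lambda_{TC})}\ge\frac1{\alpha_3(\Lambda_{TC})}
-\frac{11}{6\pi}\ln\frac{M_S}{\Lambda_{TC}}\ge9.8-6.1=3.7\;.
\]
So $\alpha_{TC}\le0.27$, whereas the usual estimate of the coupling needed to
form a condensate is $\pi/4$ for SU(3) and $4\pi/9$ for SU(2) \cite{ATW}. We
need assume only that it exceeds 0.3. Thus {\it in the heterotic string, the
sideways group at $M_S$ must act on the doublets as $\SU(4)_{PS}\times G$, with
a single technigeneration, $5\le\nu\le10$, and $k_3>k_2$.} The model which was
chosen in Ref.~\cite{LW} for its simplicity is the only candidate.

The group theory above is exact, but the statements about couplings hold at one
loop, with sharp thresholds, as in Ref.~\cite{LW}. The margin in
Eq.~(\ref{CRUDE}) is small in the worst case. The margin in Eq.~(\ref{SHARP}),
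on which the exclusion of grand unification rests, is more than twelve units of
$1/\alpha$. We have taken the bound on $M_S$ from Ref.~\cite{LW}. We have not
constructed a string vacuum, nor asked whether the remaining model can reproduce
the observed Higgs boson and the precision electroweak data.

Our assumptions also show where a counterexample would have to be sought. One
could embed SU(2)$_L$ in a larger group with $k_2\ge2$, or use SU($n$) with
$n\ge18$ and higher tensors, giving up asymptotic freedom. One could also add
charged fermions for the purpose of adjusting the couplings, as in
Ref.~\cite{GRSa}. A few are not enough. Colored weak singlets of total index $e$
lower $\Delta(10^{17}\mbox{ GeV})$ by at most $3.6e$, so the Pati-Salam model of
Ref.~\cite{AT}, which has $e=3$, still requires $k_3>k_2$.

In this letter we have classified the axion-free ETC models with three
generations and a separate weak group, under assumptions (i)--(iv). There are
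three types, and in each the strong coupling falls below the weak coupling by
$2.2\times10^{12}$ GeV. None can be unified near the Planck scale in an
asymptotically free simple group, even with an unconventional embedding. Among
them, heterotic string unification is open only to the Pati-Salam model, with
color at a higher Kac-Moody level than the weak force.

\end{document}
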